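\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Norm inflation for DMNLS]{Norm inflation for the dispersion managed NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

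\begin{abstract}
We study the Gabitov--Turitsyn equation
\[
i\partial_tu+\dav\Delta u+\int_0^1e^{-ir\Delta}\big(|e^{ir\Delta}u|^{p-1}e^{ir\Delta}u\big)dr=0
\]
on $\R^d$ with an odd power $p$. Kowalski conjectured that norm inflation occurs in $H^s$ for $s<\frac d2-\frac4{p-1}$. We prove this for all such $s\neq0$ and all $d$ in the defocusing case, and for both signs of $\dav$ when the nonlinearity is cubic or quintic. For the focusing equation with $p\ge7$ we obtain a part of the range. For the one-dimensional cubic equation, inflation is shown for all $s<-1$, which goes beyond the conjectured threshold $-\frac32$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the low regularity Cauchy problem for the dispersion managed nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{GT}
i\partial_tu+\dav\Delta u+\int_0^1e^{-ir\Delta}F(e^{ir\Delta}u)\,dr=0,\qquad F(z)=|z|^{p-1}z,
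\end{equation}
where $u:I\times\R^d\to\mathbb C$, $\dav\in\R$, and $p\ge3$ is an odd integer.

Equation \eqref{GT} describes pulses in an optical fiber whose dispersion switches rapidly between large values of opposite sign. Gabitov and Turitsyn \cite{GT} derived it by averaging over one period; see \cite{CL,ZGJT} for the justification. The constant $\dav$ is the mean dispersion. The equation is defocusing when $\dav<0$ and focusing when $\dav>0$.

Well-posedness on the line was studied in \cite{CHuL} and scattering in \cite{CLL,KM}. Finite time blowup was found by Choi, Hong and Lee \cite{CHL}. The interval $[0,1]$ destroys scale invariance, and two critical regularities appear in its place. For $\Lambda\in(0,\infty]$ put
\[
\cN_\Lambda(f)=\int_0^\Lambda e^{-ir\Delta}F(e^{ir\Delta}f)\,dr.
\]
The function $u(t,x)=\mu v(-\mu^{p-1}N^{-2}t,Nx)$ solves \eqref{GT} exactly when
\begin{equation}\label{scaled}
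i\partial_tv+b\Delta v=\cN_\Lambda(v)
\end{equation}
with $\Lambda=N^2$ and $b=-\dav N^4\mu^{1-p}$. Take $\mu=N^{d/2-s}$, so that the $\dot H^s$ norm is preserved, and let $N\to\infty$. The time scale of $u$ shrinks if $s<s_m$, and the dispersion $b$ tends to zero if $s<s_i$, where
\[
s_m=\frac d2-\frac2{p-1},\qquad s_i=\frac d2-\frac4{p-1}.
\]

These two exponents were identified by Kowalski \cite{Ko}, whose $p$ is our $p-1$. For $\dav\neq0$ he proved local well-posedness when $s\ge\max(s_m,0)$ (see also \cite{KM}), and failure of smoothness of the flow when $s<s_m$. He conjectured that norm inflation occurs for all $s<s_i$. He established this for the one-dimensional cubic equation, where $s_i=-\frac32$, and in the energy-supercritical range $1\le s<s_i$. He also stated, without proof, the expectation that his first argument extends to all $s<\min(s_i,0)$. To our knowledge no other case has been settled; in particular, nothing was known for $0<s<1$. The value $s=0$ has to be excluded, since the $L^2$ norm is conserved.

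We use a definition that contains both the homogeneous and the inhomogeneous versions of the conjecture. We say that \emph{norm inflation occurs in $H^s$} if for every $\varepsilon>0$ there are $T\in(0,\varepsilon)$ and a solution $u\in C([0,T];\cS(\R^d))$ of \eqref{GT} such that
\[
\max\big(\|u(0)\|_{H^s},\|u(0)\|_{\dot H^s}\big)<\varepsilon,\qquad
\min\big(\|u(T)\|_{H^s},\|u(T)\|_{\dot H^s}\big)>\varepsilon^{-1}.
\]

For the classical NLS, Christ, Colliander and Tao \cite{CCT} obtain norm inflation from the equation without dispersion, which is an explicitly solvable ODE. As pointed out in \cite{Ko}, the corresponding limit of \eqref{GT} is still nonlocal, and no formula for its solutions is available. Our first theorem provides a substitute. It concerns the limit equation
\begin{equation}\label{limit}
i\partial_tv+b\Delta v=\cN_\infty(v),\qquad y\in\R^n,
\end{equation}
in the dimension
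\begin{equation}\label{n}
n=2\quad\text{if }p=3,\qquad n=1\quad\text{if }p\ge5.
\end{equation}

\begin{theorem}[Transfer of mass to high frequencies]\label{thm:transfer}
Let $\phi\in\cS(\R^n)$ with $\|\phi\|_{L^2}=1$. For all $R,\delta>0$ there is $T>0$ with the following property. Suppose that $b\in\R$, that the solution $v$ of \eqref{limit} with $v(0)=\phi$ exists on $[0,T]$, and that
\begin{equation}\label{hyp}
|b|\,T\sup_{0\le t\le T}\|\nabla v(t)\|_{L^2}\le1.
\end{equation}
Then at some time $t\in[0,T]$,
\[
\|\hat v(t)\|_{L^2(|\eta|\le R)}\le\delta\qquad\text{and}\qquad\|yv(t)\|_{L^2}\le\|y\phi\|_{L^2}+4.
\]
\end{theorem}

\begin{remark}\label{rem:hyp}
The hypotheses hold for all small $b>0$, by conservation of energy. They also hold for $b=0$ when $p\in\{3,5\}$, since solutions are then global.
\end{remark}

From Theorem \ref{thm:transfer} we deduce our main result.

\begin{theorem}[Norm inflation]\label{thm:main}
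Let $d\ge1$, let $p\ge3$ be odd, and let $s<s_i$, $s\neq0$. Norm inflation occurs in $H^s$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\dav<0$.
\item $\dav>0$ and $p\in\{3,5\}$.
\item $\dav>0$, $p\ge7$, and either $s\le-\frac12$ or $s>\max\big(0,\frac12-\frac4{p-1}\big)$.
\end{enumerate}
If $\dav=0$, $p\in\{3,5\}$ and $(d,p)\neq(1,3)$, then norm inflation occurs for every $s<s_m$, $s\neq0$.
\end{theorem}

\begin{remark}[What remains open]
Theorem \ref{thm:main} proves the conjecture for every defocusing equation, and for the cubic and quintic equations of either sign, in all dimensions. It does not prove the whole conjecture. For the focusing equation we leave open $-\frac12<s<0$ when $p\ge7$, and $0<s\le\frac12-\frac4{p-1}$ when $p\ge11$. In these cases we cannot exclude that a small part of the mass concentrates before the rest has been transferred.
\end{remark}

\begin{remark}[Vanishing average dispersion]
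The upper limit $s_m$ in the last statement is optimal. Lemma \ref{lem:multi} below holds in any dimension $d$ with $d(p-1)\ge4$, and it gives local well-posedness in $H^s$ for $s\ge s_m$, whatever the value of $\dav$.
\end{remark}

In the case relevant to fiber optics, $s_i$ turns out not to be the threshold.

\begin{theorem}[The cubic equation on the line]\label{thm:cubic}
Let $d=1$, $p=3$ and $\dav\neq0$. Then norm inflation occurs in $H^s$ for every $s<-1$.
\end{theorem}

Our starting point is the key observation of \cite{CHL}. When the variance is differentiated, a Laplacian acting on $e^{ir\Delta}u$ can be traded for a derivative in $r$. After an integration by parts in $r$, the nonlinear contribution has a sign, because the boundary term at $r=0$ vanishes. In \cite{CHL} this contribution is discarded in order to run the argument of Glassey \cite{Glassey}. Kowalski used the virial argument of \cite{CHL} to make the kinetic energy grow, which gives inflation for $s\ge1$. That growth says nothing about $s<1$, since the kinetic energy may be carried by a tiny fraction of the mass.

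We keep the discarded term. Its time integral is controlled by the variance, and we show that it controls the mass in any fixed ball of frequency space, see Lemma \ref{lem:low}. So almost \emph{all} of the mass must leave that ball. This is seen by every $H^s$ norm with $s>0$ and, after reversing time, by negative norms as well. The argument needs smooth solutions on long time intervals, and we therefore run it only in the dimension $n$. To reach $\R^d$ we let the data vary slowly in the other variables. Thus the small dispersion limit of \cite{CCT} is taken in the transverse directions alone.

\smallskip

Section \ref{sec:local} contains the local theory and the convergence to \eqref{limit}. The virial identities and the bound on low frequencies are derived in Section \ref{sec:virial}. Theorem \ref{thm:transfer} and its consequences for Sobolev norms are proved in Section \ref{sec:transfer}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorem \ref{thm:cubic} in Section \ref{sec:cubic}.

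\medskip

\noindent\textbf{Notation.} The Fourier transform is unitary, $\la f,g\ra=\int f\bar g$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. For $f\in L^2$ and $s\in\R$ we put $\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_{L^2}\in[0,\infty]$. The space $H^{k,k}$ has norm $\|f\|_{H^k}+\|\la x\ra^kf\|_{L^2}$. The symbol $\lesssim$ hides constants that do not depend on the large and small parameters of the argument at hand.

\section{Preliminary local theory}\label{sec:local}

With $n$ as in \eqref{n}, set
\[
\kappa=\frac{n(p-1)}2\ge2,\qquad\sigma=\frac n2-\frac2{p-1}\in\Big[0,\frac12\Big),\qquad q=2+\frac4n.
\]
Note that $\sigma=0$ when $p\in\{3,5\}$. We use the Strichartz estimates (see \cite{Caz}), combined with the Sobolev embedding, in the form
\begin{equation}\label{Str}
\|e^{ir\Delta}g\|_{L^a(\R\times\R^n)}\lesssim\|g\|_{\dot H^{\frac n2-\frac{n+2}a}},\qquad
\Big\|\int_\R e^{-ir\Delta}h(r)\,dr\Big\|_{L^2}\lesssim\|h\|_{L^{q'}(\R\times\R^n)},
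\end{equation}
for $q\le a<\infty$. For $\omega\in L^\infty(\R)$ and $w_j=e^{ir\Delta}g_j$ define
\[
\cT_\omega(g_1,\dots,g_p)=\int_\R\omega(r)\,e^{-ir\Delta}\big(w_1\overline{w_2}w_3\cdots w_p\big)\,dr,
\]
where the factors with even index are conjugated. Thus $\cN_\Lambda(g)=\cT_\omega(g,\dots,g)$ with $\omega=\mathbf 1_{[0,\Lambda)}$.

\begin{lemma}[Multilinear estimate]\label{lem:multi}
For $k\ge0$,
\[
\|\cT_\omega(g_1,\dots,g_p)\|_{H^k}\lesssim\|\omega\|_{L^\infty}\sum_{j=1}^p\|g_j\|_{H^k}\prod_{i\neq j}\|g_i\|_{\dot H^\sigma}.
\]
If $k\ge\sigma$, $g_j\in H^k$, and $\omega_l\to\omega$ pointwise and boundedly, then $\cT_{\omega_l}(g_1,\dots,g_p)\to\cT_\omega(g_1,\dots,g_p)$ in $H^k$.
\end{lemma}

\begin{proof}
Let $a=(n+2)(p-1)/2$. Then $a\ge q$, $\frac1{q'}=\frac1q+\frac{p-1}a$ and $\frac n2-\frac{n+2}a=\sigma$. The Kato--Ponce product rule \cite{GO} in $y$ and H\"older's inequality in $r$ give
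\[
\big\|\la\nabla\ra^k(w_1\overline{w_2}\cdots w_p)\big\|_{L^{q'}_{r,y}}\lesssim\sum_j\|\la\nabla\ra^kw_j\|_{L^q_{r,y}}\prod_{i\neq j}\|w_i\|_{L^a_{r,y}}.
\]
The estimate follows from \eqref{Str}. The convergence follows from \eqref{Str} and dominated convergence in $L^{q'}_{r,y}$.
\end{proof}

The energy of \eqref{scaled} is
\[
E_\Lambda[f]=b\|\nabla f\|_{L^2}^2+\cP_\Lambda[f],\qquad\cP_\Lambda[f]=\frac2{p+1}\int_0^\Lambda\|e^{ir\Delta}f\|_{L^{p+1}}^{p+1}dr.
\]
It is finite on $H^1(\R^n)$ by \eqref{Str}, because $p+1\ge q$.

\begin{lemma}[Local existence]\label{lem:lwp}
Consider \eqref{scaled} on $\R^n$ with $b\in\R$ and $\Lambda\in(0,\infty]$, and let $k\ge1$.
\begin{enumerate}[\rm(i)]
\item Each $f\in H^k$ has a unique maximal solution, continuous with values in $H^k$. It conserves the $L^2$ norm and $E_\Lambda$. Its interval of existence does not depend on $k$, and $\|\nabla v(t)\|_{L^2}\to\infty$ at a finite endpoint of this interval.
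\item For a compact interval $I\ni0$, the data whose solutions exist on $I$ form an open subset of $H^k$. The solution map from this set to $C(I;H^k)$ is smooth.
\item Solutions are global if $b>0$, or if $p\in\{3,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:multi}, $\cN_\Lambda$ is a bounded real polynomial map on $H^k$. Hence $e^{-itb\Delta}v$ solves an ODE in $H^k$. This gives existence, uniqueness and (ii). The differential of $\cP_\Lambda$ at $f$ is $2\re\la\cN_\Lambda(f),\cdot\ra$, and $\la\cN_\Lambda(f),f\ra$ is real. So the conservation laws follow by differentiation when $k\ge3$, and by approximation in general. The remaining claims follow from the conservation laws, the bound $\|\cN_\Lambda(f)\|_{H^k}\lesssim\|f\|_{\dot H^\sigma}^{p-1}\|f\|_{H^k}$, and Gr\"onwall's inequality.
\end{proof}

We write $S^b_tf$ for the solution of \eqref{limit} with data $f$.

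\begin{lemma}[Persistence of regularity and decay]\label{lem:persist}
Let $d\ge1$, $\Lambda<\infty$ and $k>d/2$. If $v\in C(I;H^k(\R^d))$ solves \eqref{scaled} or \eqref{GT} and $v(0)\in\cS(\R^d)$, then $v\in C(I;\cS(\R^d))$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 2]{CHL}. For every integer $j$, the operators $e^{ir\Delta}$ are bounded on $H^{j,j}$, locally uniformly in $r$, and $\|F(w)\|_{H^{j,j}}\lesssim\|w\|_{L^\infty}^{p-1}\|w\|_{H^{j,j}}$. So the equation is locally solvable in $H^{j,j}$ for $j\ge k$, and $\|\cN_\Lambda(f)\|_{H^{j,j}}\le C_\Lambda\|f\|_{H^k}^{p-1}\|f\|_{H^{j,j}}$. Gr\"onwall's inequality finishes the proof.
\end{proof}

We next add $m\ge0$ slow variables. Write $(y,z)\in\R^n\times\R^m$, with dual variables $(\eta,\zeta)$, and put $\Delta_\beta=\Delta_y+\beta^2\Delta_z$. Consider
\begin{equation}\label{aniso}
i\partial_tv+b\Delta_\beta v=\cN_{\Lambda,\beta}(v),\qquad\cN_{\Lambda,\beta}(f)=\int_0^\Lambda e^{-ir\Delta_\beta}F(e^{ir\Delta_\beta}f)\,dr.
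\end{equation}
For $(\Lambda,\beta)=(\infty,0)$ this is \eqref{limit} with $z$ as a parameter. Fix an integer $k>(n+m)/2$, and let $X=H^k(\R^m_z;H^k(\R^n_y))$. This space has the norm $\|\la\eta\ra^k\la\zeta\ra^k\hat f\|_{L^2}$ and embeds in $H^k(\R^{n+m})$. When $m=0$, the variable $z$ and the parameter $\beta$ are to be omitted.

\begin{lemma}[Convergence to the limit equation]\label{lem:conv}
Let $I\ni0$ be compact, and let $v\in C(I;X)$ solve \eqref{aniso} with parameters $(b,\infty,0)$. Suppose that $(b_l,\Lambda_l,\beta_l)\to(b,\infty,0)$. Then for large $l$ the solution $v_l$ of \eqref{aniso} with these parameters and data $v(0)$ exists on $I$, and $v_l\to v$ in $C(I;X)$.
\end{lemma}

\begin{proof}
Let $\tilde f(\zeta)\in H^k(\R^n)$ be the partial Fourier transform of $f$ in $z$. The partial Fourier transform of $\cN_{\Lambda,\beta}(f)$ is
\begin{equation}\label{partial}
c\int_{\zeta_1-\zeta_2+\dots+\zeta_p=\zeta}\cT_\omega\big(\tilde f(\zeta_1),\dots,\tilde f(\zeta_p)\big),
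\end{equation}
where
\[
\omega(r)=\mathbf 1_{[0,\Lambda)}(r)\exp\Big(ir\beta^2\big(|\zeta|^2-|\zeta_1|^2+|\zeta_2|^2-\dots-|\zeta_p|^2\big)\Big).
\]
By Lemma \ref{lem:multi}, the $H^k$ norm of the integrand is at most $C\prod_j\|\tilde f(\zeta_j)\|_{H^k}$. The space $L^2(\la\zeta\ra^{2k}d\zeta)$ is an algebra under convolution, as $k>m/2$. Therefore $\cN_{\Lambda,\beta}$ is the diagonal of a real $p$-linear map on $X$ whose norm is bounded independently of $\Lambda$ and $\beta$. In particular, these maps are uniformly Lipschitz on bounded sets.

The second part of Lemma \ref{lem:multi} and dominated convergence in \eqref{partial} show that $\cN_{\Lambda_l,\beta_l}(f)\to\cN_{\infty,0}(f)$ in $X$ for each $f$. By the Lipschitz bound, the convergence is uniform on compact subsets of $X$. The unitary groups $U_l(t)=e^{itb_l\Delta_{\beta_l}}$ also converge uniformly on compact subsets, locally uniformly in $t$. Since $v(I)$ is compact,
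\[
v(t)=U_l(t)v(0)-i\int_0^tU_l(t-t')\cN_{\Lambda_l,\beta_l}(v(t'))\,dt'+e_l(t),\qquad\sup_I\|e_l\|_X\to0.
\]
As long as $\|v_l-v\|_X\le1$, Gr\"onwall's inequality gives $\|v_l-v\|_X\lesssim\sup_I\|e_l\|_X$. A continuity argument completes the proof.
\end{proof}

\section{Virial estimate}\label{sec:virial}

In this section $\Lambda$ is finite and $v\in C(I;\cS(\R^n))$ solves \eqref{scaled}. Define
\[
\cV(t)=\|yv(t)\|_{L^2}^2,\qquad\cA(t)=\im\int\overline{v}\,y\cdot\nabla v\,dy,\qquad G(t,r)=\frac2{p+1}\|e^{ir\Delta}v(t)\|_{L^{p+1}}^{p+1},
\]
and
\[
\cD(t)=(\kappa-2)\int_0^\Lambda rG(t,r)\,dr+\Lambda^2G(t,\Lambda)\ge0.
\]
The next identities are those of \cite[Section 3]{CHL}; see \cite{KM,Ko} for higher dimensions. We include the computation because we need every term.

\begin{proposition}\label{prop:virial}
We have
\begin{align}
\cV'&=4b\cA-4\cD,\label{V}\\
\cA'&=2b\|\nabla v\|_{L^2}^2+(\kappa-2)\cP_\Lambda[v]+2\Lambda G(t,\Lambda).\label{A}
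\end{align}
\end{proposition}

\begin{proof}
Let $D=-i(y\cdot\nabla+\frac n2)$, so that $\cA=\la Dv,v\ra$. For an operator $Q$ write $Q_r=e^{ir\Delta}Qe^{-ir\Delta}$. From $y_r=y+2ir\nabla$ we get
\[
(|y|^2)_r=|y|^2-4rD-4r^2\Delta,\qquad D_r=D+2r\Delta.
\]
Hence the term $b\Delta v$ contributes $4b\cA$ to $\cV'$ and $2b\|\nabla v\|_{L^2}^2$ to $\cA'$. For symmetric $Q$, the nonlinearity contributes to $\frac d{dt}\la Qv,v\ra$ the amount
\[
-\int_0^\Lambda2\im\la Q_rw,F(w)\ra\,dr,\qquad w=e^{ir\Delta}v.
\]
An integration by parts in $y$ and the equation $-\Delta w=i\partial_rw$ give
\[
\im\la|y|^2w,F(w)\ra=0,\qquad2\im\la Dw,F(w)\ra=-\kappa G,\qquad2\im\la-\Delta w,F(w)\ra=\partial_rG.
\]
So the nonlinear contributions to $\cV'$ and $\cA'$ are
\[
-4\int_0^\Lambda(\kappa rG+r^2\partial_rG)\,dr\qquad\text{and}\qquad\int_0^\Lambda(\kappa G+2r\partial_rG)\,dr.
\]
Integrate by parts in $r$. The boundary terms at $r=0$ vanish, and we obtain \eqref{V} and \eqref{A}.
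\end{proof}

The term $\cD$ controls the low frequencies, uniformly in $\Lambda$.

\begin{lemma}[Bound on low frequencies]\label{lem:low}
For $R>0$ and $0<r_0\le\Lambda$,
\[
\|\hat v(t)\|_{L^2(|\eta|\le R)}\le C_R\big(r_0^{\kappa-2}\cD(t)\big)^{\frac1{p+1}}+\Big(\frac{\cV(t)}{2r_0}\Big)^{\frac12},
\]
where $C_R$ depends only on $R$ and $p$.
\end{lemma}

\begin{proof}
For $\kappa\ge2$ we have $(\kappa-2)\int_{r_0}^\Lambda r^{1-\kappa}dr+\Lambda^{2-\kappa}=r_0^{2-\kappa}$. Therefore
\[
\cD(t)\ge r_0^{2-\kappa}\min_{r_0\le r\le\Lambda}r^\kappa G(t,r).
\]
Let $r$ attain the minimum, and put $g=e^{i|y|^2/4r}v(t)$. The explicit formula for the free propagator gives $|e^{ir\Delta}v(t,y)|=(2r)^{-n/2}|\hat g(y/2r)|$. Hence
\[
\|\hat g\|_{L^{p+1}}^{p+1}=\frac{p+1}2(2r)^\kappa G(t,r)\lesssim r_0^{\kappa-2}\cD(t).
\]
Since $|e^{i\theta}-1|^2\le2|\theta|$, we also have $\|\hat g-\hat v(t)\|_{L^2}^2\le\cV(t)/(2r_0)$. The lemma follows from H\"older's inequality on the ball $|\eta|\le R$.
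\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Put $C_0=\|y\phi\|_{L^2}+4$ and $C_1=(C_0^2+8C_0)/4$. Choose first $r_0$ and then $T$ so large that
\begin{equation}\label{choice}
C_0(2r_0)^{-\frac12}\le\frac\delta2,\qquad C_R\big(r_0^{\kappa-2}C_1/T\big)^{\frac1{p+1}}\le\frac\delta2.
\end{equation}
Let $v$ be as in the theorem, and let $v_\Lambda$ solve \eqref{scaled} with the same $b$ and data $\phi$. By Lemma \ref{lem:conv} with $m=0$, $v_\Lambda\to v$ in $C([0,T];H^2)$ as $\Lambda\to\infty$. By Lemma \ref{lem:persist}, the results of Section \ref{sec:virial} apply to $v_\Lambda$.

For large $\Lambda$, \eqref{hyp} gives $|b|T\|\nabla v_\Lambda(t)\|_{L^2}\le2$ on $[0,T]$. Since $|\cA|\le\cV^{1/2}\|\nabla v_\Lambda\|_{L^2}$, identity \eqref{V} yields
\[
\cV'+4\cD\le\frac8T\cV^{1/2}.
\]
Dropping $\cD$, we find $(\cV^{1/2})'\le4/T$, so $\cV^{1/2}\le C_0$ on $[0,T]$. Keeping $\cD$ and integrating, we then find $\int_0^T\cD\,dt\le C_1$. Thus $\cD(t_\Lambda)\le C_1/T$ for some $t_\Lambda\in[0,T]$. Lemma \ref{lem:low} and \eqref{choice} give
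\[
\|\hat v_\Lambda(t_\Lambda)\|_{L^2(|\eta|\le R)}\le\delta,\qquad\|yv_\Lambda(t_\Lambda)\|_{L^2}\le C_0.
\]
Along a sequence, $t_\Lambda\to t$ and $v_\Lambda(t_\Lambda)\to v(t)$ in $L^2$. Both bounds pass to the limit, the second one by Fatou's lemma.
\end{proof}

We now translate the theorem into growth of Sobolev norms. Given $B\subset\R$, we say that $\dot H^s$ is \emph{amplified with $b\in B$} if for every $L>0$ there are $b\in B$, $T\in\R$ and a nonzero $f\in\cS(\R^n)\cap\dot H^s$ such that
\begin{enumerate}[(a)]
\item $S^b_t(\lambda f)$ exists for all $t$ between $0$ and $T$ and all $\lambda\in[0,1]$;
\item $\|S^b_Tf\|_{\dot H^s}>L\|f\|_{\dot H^s}$, where the left-hand side may be infinite.
\end{enumerate}

\begin{proposition}[Amplification]\label{prop:amp}
Let $s\neq0$.
\begin{enumerate}[\rm(i)]
\item If $s>-\frac n2$, then $\dot H^s$ is amplified with $b>0$, and also with $b=0$ when $p\in\{3,5\}$.
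\item If $s\le-\frac n2$, then $\dot H^s$ is amplified with $b=0$.
\item If $p\ge7$ and $s>\max\big(0,\frac12-\frac4{p-1}\big)$, then $\dot H^s$ is amplified with $b<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a real $\phi\in\cS(\R^n)$ with $\|\phi\|_{L^2}=1$.

\smallskip
(i) All solutions in question are global by Lemma \ref{lem:lwp}, so (a) is automatic. For $b>0$, conservation of energy gives
\[
b^2\|\nabla S^b_t\phi\|_{L^2}^2\le b^2\|\nabla\phi\|_{L^2}^2+b\,\cP_\infty[\phi]\qquad\text{for all }t.
\]
Hence, for any given $T$, \eqref{hyp} holds when $b$ is small. It is trivial for $b=0$. Theorem \ref{thm:transfer} therefore provides admissible $b_j$ and times $t_j$ such that $g_j=S^{b_j}_{t_j}\phi$ satisfies
\[
\|g_j\|_{L^2}=1,\qquad\|yg_j\|_{L^2}\le C_0,\qquad\|\hat g_j\|_{L^2(|\eta|\le j)}\le1/j.
\]
If $s>0$, then $\|g_j\|_{\dot H^s}^2\ge j^{2s}(1-j^{-2})\to\infty$, and we take $f=\phi$.

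Let $-\frac n2<s<0$. The functions $\hat g_j$ are bounded in $H^1(\R^n)$, hence in every $L^a$ with $2\le a<\infty$, because $n\le2$. Choose $c>2$ with $|s|c<n$. For $0<\tau<1$, split the frequencies at $|\eta|=\tau$ and $|\eta|=j$. H\"older's inequality gives
\[
\|g_j\|_{\dot H^s}\le C\big\||\eta|^s\big\|_{L^c(|\eta|\le\tau)}+\tau^s/j+j^s.
\]
Letting $j\to\infty$ and then $\tau\to0$, we see that $\|g_j\|_{\dot H^s}\to0$. Since $S^{b_j}_{-t_j}g_j=\phi$, inequality (b) holds for $g_j$ with $T=-t_j$ when $j$ is large. Finally, approximate $g_j$ in $H^1\cap\dot H^s$ by Schwartz functions. By Lemma \ref{lem:lwp}(ii) and Fatou's lemma, (b) persists for a good enough approximation.

\smallskip
(ii) For integrable $\omega$, the Fourier transform of $\cT_\omega(g,\dots,g)$ is
\begin{equation}\label{Fourier}
c\int_{\eta_1-\eta_2+\dots+\eta_p=\eta}\Big(\int_\R\omega(r)e^{ir\Omega}dr\Big)\hat g(\eta_1)\overline{\hat g(\eta_2)}\cdots\hat g(\eta_p),
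\end{equation}
where $\Omega=|\eta|^2-|\eta_1|^2+|\eta_2|^2-\dots-|\eta_p|^2$. The phase $\Omega$ is unchanged by a simultaneous translation of $\eta,\eta_1,\dots,\eta_p$. Hence $\cN_\infty$ and $S^0_t$ commute with multiplication by $e^{i\eta_0\cdot y}$.

Choose $g$ so that $\hat g$ is smooth, positive for $|\eta|<1$, and zero elsewhere. If $|\eta|^2>p$, then $\Omega\ge(p-1)/2$ on the support of the integrand. Take $\omega=e^{-\tau r}\mathbf 1_{[0,\infty)}$ and let $\tau\downarrow0$. By Lemma \ref{lem:multi},
\[
\widehat{\cN_\infty(g)}(\eta)=ic\int_{\eta_1-\eta_2+\dots+\eta_p=\eta}\frac{\hat g(\eta_1)\cdots\hat g(\eta_p)}\Omega\neq0\qquad\text{for a.e. }\sqrt p<|\eta|<p.
\]
Now $S^0_Tg=g-iT\cN_\infty(g)+O(T^2)$ in $L^2$. So for small $T>0$ the function $|\widehat{S^0_Tg}|^2$ has a Lebesgue point $\eta_0$, with $|\eta_0|>1$, at which it is positive. Since $2s\le-n$, the integral of $|\eta-\eta_0|^{2s}|\widehat{S^0_Tg}|^2$ over the ball $|\eta-\eta_0|\le\tau$ stays away from zero as $\tau\to0$, and so it is infinite. Thus $f=e^{-i\eta_0\cdot y}g$ belongs to $\cS\cap\dot H^s$, while $\|S^0_Tf\|_{\dot H^s}=\infty$. Condition (a) holds because $T$ is small.

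\smallskip
(iii) Here $n=1$. We shall find one function $f$ such that $\|S^b_Tf\|_{\dot H^s}$ is unbounded over the pairs $(b,T)$, $b<0$, that satisfy (a). By conservation of mass and interpolation, this property passes from $s$ to any larger index. We may therefore assume that $s<s_0:=\frac12-\frac3{p+1}$.

By \eqref{Str}, $\cP_\infty[v]\lesssim\|v\|_{\dot H^{s_0}}^{p+1}$. Write $K(t)=\|\partial_yv(t)\|_{L^2}^2$. For $b<0$ and $0\le s<s_0$, conservation of energy and interpolation give
\begin{equation}\label{energy}
|b|K(t)\le|b|K(0)+C\|v(t)\|_{\dot H^s}^{p+1-2\theta}K(t)^\theta,\qquad\theta=\frac{p-5-2(p+1)s}{4(1-s)}.
\end{equation}

Suppose first that $p=7$. With $s=0$ we have $\theta=\frac12$, so all solutions are global. With $s>0$ we have $\theta<\frac12$. Assume that $\|S^b_t\phi\|_{\dot H^s}$ is bounded uniformly in $t\ge0$ and $b<0$. Then \eqref{energy} gives $K(t)\lesssim1+|b|^{-1/(1-\theta)}$, and so $|b|\sup_tK(t)^{1/2}\to0$ as $b\uparrow0$. Thus Theorem \ref{thm:transfer} applies for any $R$ and $\delta=\frac12$, once $|b|$ is small. It produces a time at which $\|S^b_t\phi\|_{\dot H^s}\ge R^s/2$. For large $R$ this is a contradiction, and we can take $f=\phi$.

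Now let $p\ge9$, so that $\kappa\ge4$. Fix $b<0$ with $E_\infty[\phi]>0$. We first check, as in \cite{CHL}, that $S^b_t\phi$ blows up. Suppose that it exists on $[0,T]$. For large $\Lambda$, so does the solution of \eqref{scaled} with data $\phi$, by Lemma \ref{lem:conv}. For that solution $\cA(0)=0$, and \eqref{A} gives $\cA'\ge2E_\Lambda[\phi]$. Then \eqref{V} gives
\[
0\le\cV(T)\le\cV(0)-4|b|E_\Lambda[\phi]T^2.
\]
Letting $\Lambda\to\infty$, we obtain an upper bound on $T$.

By Lemma \ref{lem:lwp}(ii), the forward lifespan of $S^b_t(\lambda\phi)$ is a lower semicontinuous function of $\lambda\in[0,1]$. It is infinite at $0$ and finite at $1$. So it attains a finite minimum $T_*$ at some $\lambda_*>0$. The function $f=\lambda_*\phi$ satisfies (a) for every $T\in(0,T_*)$, and for its solution $K(t)\to\infty$ as $t\uparrow T_*$. The assumption $s>\frac12-\frac4{p-1}$ says precisely that $\theta<1$. Hence \eqref{energy} forces $\|S^b_tf\|_{\dot H^s}\to\infty$ as $t\uparrow T_*$.
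\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $s\neq0$. On $\R^d$ define the weights
\[
M_+(\xi)=\max\big(|\xi|^{2s},\la\xi\ra^{2s}\big),\qquad M_-(\xi)=\min\big(|\xi|^{2s},\la\xi\ra^{2s}\big),
\]
and put $\|f\|_\pm^2=\int M_\pm|\hat f|^2d\xi$. Thus $\|f\|_+$ is the larger and $\|f\|_-$ the smaller of $\|f\|_{H^s}$ and $\|f\|_{\dot H^s}$. The first lemma uses the standard device of superposing distant translates. It shows that only the ratio of the final norm to the initial norm matters. It holds for all $d$ and all odd $p$.

\begin{lemma}[Superposition]\label{lem:super}
Suppose that for every $L>0$ there are times $T_N\to0$ and Schwartz solutions $u_N$ of \eqref{GT}, defined between $0$ and $T_N$, such that
\[
0<\|u_N(0)\|_+\to0\qquad\text{and}\qquad\|u_N(T_N)\|_-\ge L\|u_N(0)\|_+\quad\text{for large }N.
\]
Then norm inflation occurs in $H^s$.
\end{lemma}

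\begin{proof}
Given $\varepsilon\in(0,1)$, take $L=2\varepsilon^{-2}$. Fix a large $N$ such that $u=u_N$ and $T=T_N$ satisfy $|T|<\varepsilon$ and $\|u(0)\|_+<\varepsilon/2$. The map $u(t)\mapsto e^{-i\Delta}\overline{u(-t)}$ takes solutions to solutions, as observed in \cite{KM}; this follows from the substitution $r\mapsto1-r$. It also preserves both norms. So we may assume that $T>0$. Choose an integer $J$ with
\[
\varepsilon/2<\sqrt J\,\|u(0)\|_+<\varepsilon,\qquad\text{so that}\qquad\sqrt J\,\|u(T)\|_->\varepsilon^{-1}.
\]
Let $\Pi_Rf=\sum_{j=1}^Jf(\cdot-jRe_1)$. By the Riemann--Lebesgue lemma, $\|\Pi_Rf\|_\pm\to\sqrt J\|f\|_\pm$ as $R\to\infty$, whenever the right-hand side is finite.

Fix an integer $k>\max(d/2,s)$. If $g\in C_c^\infty$, then $F(\Pi_Rg)-\Pi_RF(g)$ vanishes for large $R$. This expression is Lipschitz in $g$ on bounded subsets of the algebra $H^k$, uniformly in $R$. Hence it tends to zero in $H^k$, uniformly on compact sets. Apply this to the compact set $\{e^{ir\Delta}u(t):0\le r\le1,\ 0\le t\le T\}$. It follows that $\Pi_Ru$ solves \eqref{GT} up to an error that tends to zero in $C([0,T];H^k)$.

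By Gr\"onwall's inequality, the solution $U_R$ with data $\Pi_Ru(0)$ exists on $[0,T]$ for large $R$, and $\|U_R(T)-\Pi_Ru(T)\|_{H^k}\to0$. It is a Schwartz solution by Lemma \ref{lem:persist}. Since $\|\cdot\|_-\le\|\cdot\|_{H^k}$, we get $\|U_R(0)\|_+<\varepsilon$ and $\|U_R(T)\|_->\varepsilon^{-1}$ for large $R$.
\end{proof}

\begin{proposition}[From the limit equation to $\R^d$]\label{prop:lift}
Let $d\ge n$. Norm inflation occurs in $H^s$ in either of the following cases.
\begin{enumerate}[\rm(i)]
\item $\dav\neq0$, $s<s_i$, and $\dot H^s$ is amplified with $b\,\dav\le0$.
\item $\dav=0$, $s<s_m$, and $\dot H^s$ is amplified with $b=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m=d-n$. Given $L$, take $b,T,f$ satisfying (a) and (b), and let $I$ be the closed interval between $0$ and $T$. Choose $\chi\in C_c^\infty(\R^m;[0,1])$ equal to $1$ on the unit ball $B_1$ and supported in the ball of radius $2$. If $m=0$, read $\chi=1$ and $|B_1|=1$. Define
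\[
v(t,y,z)=S^b_t\big(\chi(z)f\big)(y).
\]
By (a) and Lemma \ref{lem:lwp}(ii), the map $z\mapsto v(\cdot,\cdot,z)$ is smooth and compactly supported, with values in $C(I;H^k(\R^n))$. So $v\in C(I;X)$, and $v$ solves \eqref{aniso} with parameters $(b,\infty,0)$.

For large $N$ put
\[
\Lambda_N=N^2,\qquad\beta_N=\frac1{\log N},\qquad b_N=b-\frac{\dav}{\log N}.
\]
Define $\mu>0$ by $\mu^{p-1}=-\dav N^4/b_N$ in case (i), and by $\mu^{p-1}=N^2\log N$ in case (ii). In both cases $b_N=-\dav N^4\mu^{1-p}$. Lemma \ref{lem:conv} gives solutions $v_N$ of \eqref{aniso} with parameters $(b_N,\Lambda_N,\beta_N)$ and data $\chi(z)f(y)$, such that $v_N\to v$ in $C(I;X)$. Then
\[
u_N(t,y,z)=\mu\,v_N\big(-\mu^{p-1}N^{-2}t,\;Ny,\;\beta_NNz\big)
\]
solves \eqref{GT} between $0$ and $T_N=-TN^2\mu^{1-p}$, and $T_N\to0$. It is a Schwartz solution by Lemma \ref{lem:persist}.

Let $a_N=\mu N^{s-d/2}\beta_N^{-m/2}$. Up to powers of $\log N$, this is $N^{s-s_i}$ in case (i) and $N^{s-s_m}$ in case (ii). Hence $a_N\to0$. At corresponding times,
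\[
\|u_N\|_\pm^2=a_N^2\iint N^{-2s}M_\pm(N\eta,N\beta_N\zeta)\,|\hat v_N(\eta,\zeta)|^2\,d\eta\,d\zeta.
\]
For $\eta\neq0$ the weights $N^{-2s}M_\pm(N\eta,N\beta_N\zeta)$ converge to $|\eta|^{2s}$. They are bounded by $|\eta|^{2s}$ if $s<0$, and by $(1+|\eta|^2+|\zeta|^2)^s$ if $s>0$. So dominated convergence gives
\[
\lim_{N\to\infty}a_N^{-2}\|u_N(0)\|_+^2=\|\chi\|_{L^2}^2\|f\|_{\dot H^s}^2\le2^m|B_1|\,\|f\|_{\dot H^s}^2.
\]
Since $v_N(T)\to v(T)$ in $L^2$, Fatou's lemma gives
\[
\liminf_{N\to\infty}a_N^{-2}\|u_N(T_N)\|_-^2\ge\int\big\|S^b_T(\chi(z)f)\big\|_{\dot H^s}^2dz\ge|B_1|\,\|S^b_Tf\|_{\dot H^s}^2.
\]
By (b), $\|u_N(T_N)\|_-\ge2^{-m/2}L\|u_N(0)\|_+$ for large $N$. As $L$ is arbitrary, Lemma \ref{lem:super} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(d,p)=(1,3)$, then $s<s_i=-\frac32$, and the claim is contained in Theorem \ref{thm:cubic}, which is proved independently below. In all other cases $d\ge n$, and it suffices to verify the hypothesis of Proposition \ref{prop:lift}.

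For $\dav<0$ we need amplification with $b\ge0$. Parts (i) and (ii) of Proposition \ref{prop:amp} give it for every $s\neq0$. For $p\in\{3,5\}$ the same two parts give amplification with $b=0$, which covers both $\dav>0$ and $\dav=0$. For $\dav>0$ and $p\ge7$ we have $n=1$, and parts (ii) and (iii) give amplification with $b\le0$ in the stated ranges.
\end{proof}

\section{Proof of Theorem \ref{thm:cubic}}\label{sec:cubic}

For $(d,p)=(1,3)$ the integral defining $\cN_\infty$ diverges logarithmically, and we argue directly. As in \cite{Ki,Ko,Oh}, the growth comes from the first Picard iterate. The data are different: a pulse at frequency $N$ scatters a second pulse, whose frequency is only a power of $\log N$. To isolate this interaction we compare the solutions with and without the second pulse.

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Let $N$ be large, $\ell=\log N$ and $\Lambda=N^2$. Write
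\[
u(t,x)=\mu\big[e^{i\tau\partial_y^2}W(\tau)\big](Nx),\qquad\tau=\dav N^2t,\qquad\nu=\frac{\mu^2}{\dav N^4}.
\]
Then \eqref{GT} becomes
\begin{equation}\label{W}
W'(\tau)=i\nu\,\cT^\tau(W,W,W),
\end{equation}
where $\cT^\tau$ denotes $\cT_\omega$ on $\R$ with $\omega=\mathbf 1_{[\tau,\tau+\Lambda)}$. The dispersive estimate and the Sobolev embedding give $\|e^{ir\partial_y^2}f\|_{L^\infty}\lesssim\la r\ra^{-1/2}\|f\|_{H^{1,1}}$. Hence, for $\tau\ge0$ and each $j$,
\begin{equation}\label{tri1}
\|\cT^\tau(f_1,f_2,f_3)\|_{L^2}\lesssim\ell\,\|f_j\|_{L^2}\prod_{i\neq j}\|f_i\|_{H^{1,1}}.
\end{equation}
Both $\partial_y$ and multiplication by $y$ obey a Leibniz rule with respect to $\cT^\tau$. For $y$, the middle term has a minus sign; this is the compatibility with the Galilean vector field used in \cite{MVH}. Therefore
\begin{equation}\label{tri2}
\|\cT^\tau(f_1,f_2,f_3)\|_{H^{1,1}}\lesssim\ell\prod_i\|f_i\|_{H^{1,1}}.
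\end{equation}

Define $\theta,\rho,\tau_*,\delta$ and $\mu$ by
\[
\theta=\ell^{-4/|1+s|},\qquad\rho=\theta N,\qquad\tau_*=\frac\rho{10},\qquad\delta=|\nu|\rho\,\ell=\theta^{1/2}\ell^{-2}.
\]
Fix $g\neq0$ with $0\le\hat g\in C_c^\infty((1,2))$, and define $h$ by $\hat h(\eta)=\rho^{s+1/2}\hat g(\rho\eta)$. Since $s<-1$, for large $N$ we have
\[
\|h\|_{\dot H^s}=\|g\|_{\dot H^s},\qquad\|h\|_{L^2}\lesssim\rho^s,\qquad\|h\|_{H^{1,1}}\lesssim\rho^{1+s}\le\delta.
\]
Let $W_0$ and $W_1$ solve \eqref{W} with data $g$ and $g+h$. By \eqref{tri2}, they exist on $[0,\tau_*]$ and satisfy $\|W_j-g\|_{H^{1,1}}\lesssim\delta$ there. The difference $Z=W_1-W_0$ solves
\[
Z'=i\nu\big[\cT^\tau(Z,W_1,W_1)+\cT^\tau(W_0,Z,W_1)+\cT^\tau(W_0,W_0,Z)\big],\qquad Z(0)=h.
\]
By \eqref{tri1}, $\|Z-h\|_{L^2}\lesssim\delta\rho^s$ on $[0,\tau_*]$. Using \eqref{tri1} once more, we obtain
\begin{equation}\label{Born}
Z(\tau_*)=h+i\nu\int_0^{\tau_*}\big[2\cT^\tau(g,g,h)+\cT^\tau(g,h,g)\big]d\tau+O_{L^2}(\delta^2\rho^s).
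\end{equation}

Let $|\eta|\le1/N=\theta/\rho$. The Fourier transforms of $h$ and $\cT^\tau(g,h,g)$ vanish at such $\eta$. For $\cT^\tau(g,g,h)$ we use the polarized form of \eqref{Fourier}, in which $\Omega=2(\eta_1-\eta)(\eta_3-\eta)$. Substitute $\eta_3=\zeta/\rho$, and put $\Phi=\rho\Omega=2(\eta_1-\eta)(\zeta-\rho\eta)$. The Fourier transform of $\int_0^{\tau_*}\cT^\tau(g,g,h)\,d\tau$ at $\eta$ equals
\[
\frac{\rho^{s+3/2}}{2\pi}\iint\hat g(\eta_1)\,\hat g\Big(\eta_1+\frac\zeta\rho-\eta\Big)\hat g(\zeta)\,\frac{e^{i\Lambda\Phi/\rho}-1}{i\Phi}\Big(\int_0^{1/10}e^{i\tau\Phi}d\tau\Big)d\eta_1\,d\zeta.
\]
On the support of the integrand, $1\le\Phi\le9$ and $\partial_\zeta\Phi\ge1$, and $\partial_\zeta\Phi$ does not depend on $\zeta$. An integration by parts in $\zeta$ shows that the term containing $e^{i\Lambda\Phi/\rho}$ contributes $O(\rho/\Lambda)$ to the double integral. The rest converges as $N\to\infty$, uniformly in $|\eta|\le1/N$, to
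\[
i\iint\frac{\hat g(\eta_1)^2\hat g(\zeta)}{2\eta_1\zeta}\Big(\int_0^{1/10}e^{2i\tau\eta_1\zeta}d\tau\Big)d\eta_1\,d\zeta.
\]
This number is not zero, because $\cos(2\tau\eta_1\zeta)\ge\cos\frac45>0$. So \eqref{Born} gives, for large $N$,
\[
\|\hat Z(\tau_*)\|_{L^2(|\eta|\le1/N)}\ge c|\nu|\rho^{s+3/2}N^{-1/2}-C\delta^2\rho^s=\rho^s\theta\big(c\ell^{-3}-C\ell^{-4}\big)\gtrsim\rho^s\theta\,\ell^{-3}.
\]
The same lower bound, with a smaller constant, holds for one of $W_0$ and $W_1$.

Let $u_N$ be the corresponding solution of \eqref{GT}, which is Schwartz by Lemma \ref{lem:persist}, and let $T_N=\tau_*/(\dav N^2)$. Then $T_N\to0$. We have $\mu=|\dav\nu|^{1/2}N^2=N^{3/2}\ell^{O(1)}$, so
\[
0<\|u_N(0)\|_+\lesssim\mu N^{s-1/2}=N^{1+s}\ell^{O(1)}\to0.
\]
The frequencies $|\eta|\le1/N$ correspond to $|\xi|\le1$. Therefore
\[
\|u_N(T_N)\|_-\gtrsim\mu N^{-1/2}\rho^s\theta\,\ell^{-3}=\mu N^{s-1/2}\theta^{1+s}\ell^{-3}=\mu N^{s-1/2}\log N.
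\]
The ratio of the two norms tends to infinity, and Lemma \ref{lem:super} completes the proof.
\end{proof}

\end{document}
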